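\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A Gumbel law for the Poisson cylinder cover time\\ of an arbitrary set}
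\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cylinders of radius one arrive in $\BR^d$ according to an isometry invariant
Poisson process, and $\cT(A)$ is the first time at which they cover the bounded
set $A$. Broman and Mussini proved that $\cT(nA)$ is tight after centring, under
a condition on the box counting numbers of $A$, and they expected a Gumbel limit
for regular sets. We prove a Gumbel law for every large bounded set. The error is
$O(1/\log N)$, where $N$ is the number of unit boxes needed to cover the set, and
this order is optimal. The centring is given by the mean number of cells of a
Poisson hyperplane mosaic that meet a dilate of the set. We compute it for
compact sets of positive volume and for Lipschitz surfaces of any dimension. We
also show that the condition of Broman and Mussini is necessary for the tightness
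of their sequence, and that it does not suffice for its convergence.
\end{abstract}

\section{Introduction}\label{sec:intro}

The study of random coverings goes back at least to Dvoretzky \cite{Dvor} and
Shepp \cite{Shepp}, who asked when random intervals cover the circle or the line.
When the covering sets arrive one after another, the question becomes how long it
takes to cover a given set. For bounded covering sets and a large target of full
dimension, Hall \cite{Hall} and Janson \cite{Janson} showed that the fluctuations
follow the Gumbel law, and Penrose and Yang \cite{PY} recently gave a rate of
convergence in the case of balls.

Unbounded covering sets create dependence over all distances. Belius
\cite{Belius} obtained a Gumbel law for the covering of finite subsets of $\BZ^d$
by random interlacements, and Broman and Mussini \cite{BM} then considered the
covering of subsets of $\BR^d$ by infinite cylinders. In the plane, covering by
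strips is closely tied to the largest inradius in a Poisson line tessellation,
whose limit law was found by Chenavier and Hemsley \cite{CH}; Otto \cite{Otto}
treated hyperplanes in all dimensions. D\"oring, de Jonge and Yang \cite{DJY}
proved a law of large numbers for an inhomogeneous cylinder model.

\medskip

This paper determines the fluctuations in the model of \cite{BM}, which we now
describe informally; the definitions are in Section \ref{sec:models}. Let
$d\geq2$. Lines $L\subset\BR^d$ arrive according to a Poisson process which is
invariant under isometries, and each line carries the cylinder
$\cc(L):=\{x:\dist(x,L)\leq1\}$. The rate is such that a fixed point is covered
after an exponential time of mean one. If $\omega_t$ is the set of lines that have
arrived by time $t$, the \emph{cover time} of a bounded set $A$ is
\[
\cT(A):=\inf\Big\{t>0: A\subset\bigcup_{L\in\omega_t}\cc(L)\Big\}.
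\]
Write $N_\delta(A)$ for the least number of boxes of side $\delta$ that cover $A$,
and $\dim_B(A)$ for the limit of $\log N_\delta(A)/\log(1/\delta)$ as
$\delta\to0$, when it exists. The main theorem of \cite{BM} says that if
$\alpha=\dim_B(A)$ and
\begin{equation}\label{eqn:BMcond}
0<\liminf_{\delta\to0}\delta^\alpha N_\delta(A)
\leq\limsup_{\delta\to0}\delta^\alpha N_\delta(A)<\infty,
\end{equation}
then the sequence
\begin{equation}\label{eqn:BMseq}
\cT(nA)-\alpha(\log n+\log\log n)
\end{equation}
is tight. The authors expected a Gumbel limit for sufficiently regular $A$, and
left this open. To our knowledge their theorem has not been improved since.

Our results are expressed through one geometric quantity. Let $X$ be a stationary
and isotropic Poisson process of hyperplanes in $\BR^d$ in which, on average,
$m:=d-1$ hyperplanes meet the unit ball. These hyperplanes divide space into open
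convex cells, and we put
\[
M(A):=\BE\big[\text{number of cells of $X$ that meet $A$}\big].
\]
Let $b(A)$ be the largest solution $t\geq0$ of the equation
\[
M(tA)=e^t.
\]
We write $G$ for a standard Gumbel variable, so that
$\BP(G\leq z)=\exp(-e^{-z})$ and $\BE G$ is Euler's constant $\gamma$. The main
theorem is the following.

\begin{theo}\label{thm:main}
There is a constant $C<\infty$, depending only on $d$, such that every bounded set
$A\subset\BR^d$ with $N_1(A)\geq2$ satisfies
\[
\sup_{z\in\BR}\big|\BP(\cT(A)-b(A)\leq z)-\exp(-e^{-z})\big|
\leq\frac{C}{\log N_1(A)}
\]
and
\[
\big|\BE\cT(A)-b(A)-\gamma\big|\leq\frac{C}{\log N_1(A)}.
\]
\end{theo}

\noindent
{\bf Remarks:} In particular, $\cT(A_n)-b(A_n)$ converges in distribution to $G$
for any bounded sets with $N_1(A_n)\to\infty$. These sets need not be dilates of a
single set, and they need not have a dimension.

The order of the first bound cannot be improved, whatever centring is used (see
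Example \ref{ex:sharp}).

\bigskip

For dilates of a fixed set, Theorem \ref{thm:main} describes the sequence
\eqref{eqn:BMseq} up to $o(1)$. Let $\kappa_k$ be the volume of the unit ball of
$\BR^k$, let $\cH^k$ be Hausdorff measure, normalized to agree with Lebesgue
measure on $\BR^k$, and set
\begin{equation}\label{eqn:theta}
\theta:=\frac{m\,\kappa_{d-1}}{d\,\kappa_d}.
\end{equation}
By a \emph{Lipschitz $k$-set} we mean a finite union of compact sets, each of
which lies, after an isometry, in the graph of a Lipschitz map
$\BR^k\to\BR^{d-k}$. Compact $C^1$ submanifolds of dimension $k$ are examples, and
every compact set is a Lipschitz $d$-set.

\begin{theo}\label{thm:dilate}
Let $A\subset\BR^d$ be bounded with $\dim_B(A)=\alpha>0$, and put
$\Phi_A(s):=s^{-\alpha}M(sA)$. Then
\[
\cT(nA)-\alpha(\log n+\log\log n)
-\log\big(\alpha^\alpha\,\Phi_A(\alpha n\log n)\big)\xrightarrow{d}G.
\]
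Moreover, the following hold.
\begin{itemize}
\item[a)] The sequence \eqref{eqn:BMseq} is tight if and only if
\eqref{eqn:BMcond} holds.
\item[b)] It converges in distribution if and only if $\Phi_A(s)$ has a limit
$\Phi\in(0,\infty)$ as $s\to\infty$. The limit is then
$G+\log(\alpha^\alpha\Phi)$.
\item[c)] If $1\leq k\leq d$ and $A$ is a Lipschitz $k$-set with $\cH^k(A)>0$,
then $\alpha=k$ and
\[
\cT(nA)-k(\log n+\log\log n)
-\log\Big(\kappa_k\Big(\frac{k\theta}{2}\Big)^k\cH^k(A)\Big)\xrightarrow{d}G.
\]
\end{itemize}
\end{theo}

\noindent
{\bf Remarks:} The sufficiency in part a) is the theorem of \cite{BM}, and part c)
proves the limit law that was expected there. For fractals both alternatives in
part b) occur. The sequence \eqref{eqn:BMseq} converges for the self-similar sets
of Example \ref{ex:selfsim}, but not for the middle third Cantor set (Example
\ref{ex:cantor}), although that set satisfies \eqref{eqn:BMcond}.

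\bigskip

The second theorem of \cite{BM} concerns finite sets $\BD_n$, whose cardinality we
denote by $|\BD_n|$. It gives a Gumbel limit for $\cT(\BD_n)-\log|\BD_n|$ when the
minimal distance in $\BD_n$ is of larger order than $1/\log|\BD_n|$. Our method
yields the exact condition.

\begin{theo}\label{thm:discrete}
Let $\BD_n\subset\BR^d$ be finite sets with $|\BD_n|\to\infty$. Then
$\cT(\BD_n)-\log|\BD_n|\xrightarrow{d}G$ if and only if, for every $R<\infty$,
\[
\frac{1}{|\BD_n|}\Big|\Big\{x\in\BD_n:
\dist(x,\BD_n\setminus\{x\})\leq\frac{R}{\log|\BD_n|}\Big\}\Big|\to0 .
\]
\end{theo}

\noindent
{\bf Remark:} All three theorems remain true, with $X$ and $\theta$ defined as
above, if lines are replaced by flats of any codimension $m\in\{1,\dots,d\}$. The
proofs are written in this generality. For $m=d$ the covering sets are unit balls.
In that case Theorem \ref{thm:dilate} c) for regular sets of dimension $d$ is due
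to Hall and Janson, and a rate of order $1/\log$ for sets with a nice boundary is
in \cite{PY}. Those papers also allow random radii, which we do not consider.

\bigskip

The idea behind the proofs is as follows. At a large time $t$ the uncovered holes
have diameter of order $1/t$. On this scale the cylinders look like half-spaces,
and a hole looks like a cell of $X$. This picture is classical for the Boolean
model \cite{Hall,Aldous,CMP}. It suggests that the number of holes meeting $A$ is
nearly Poisson with mean $e^{-t}M(tA)$. The usual way to make this rigorous is to
count one distinguished point in each hole, as in \cite{PY}. That is not suited to
an irregular set, since a hole can meet $A$ while its distinguished point lies
outside. Instead we squeeze a hole between two polytopes which differ by a small
displacement of all their facets. Such a displacement changes the law of the
underlying Poisson process very little. Hence the two polytopes are unlikely to
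disagree on whether they meet a given set, \emph{however irregular that set is}
(Proposition \ref{prop:local}). The long range dependence is then controlled by
positive association.

\bigskip

Section \ref{sec:models} defines the cylinder process and the mosaic. Section
\ref{sec:prel} contains correlation estimates for the cylinders, and Section
\ref{sec:local} compares holes with cells. In Section \ref{sec:fluct} these are
combined into a fluctuation theorem, from which we deduce Theorems \ref{thm:main}
and \ref{thm:discrete}. Theorem \ref{thm:dilate} is proved in Section
\ref{sec:dilate}, and Section \ref{sec:applications} is devoted to examples.

\medskip

Throughout, $c$ and $C$ are positive finite constants that depend only on $d$ and
may vary between occurrences, and the same applies to the constants implied by
$O(\cdot)$. Constants with a numerical subscript keep their value.

\section{Model and definitions}\label{sec:models}

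We denote the origin by $o$, the closed ball by $B(x,r)$ and Lebesgue measure in
dimension $k$ by $\lambda_k$. The unit sphere of $\BR^d$ is $\BS$, and $\sigma$ is
the uniform probability measure on it. We fix $m\in\{1,\dots,d\}$; lines
correspond to $m=d-1$.

\subsection{The Poisson cylinder model}

A \emph{flat} is an affine subspace of dimension $d-m$. Let $\nu$ be the rotation
invariant probability measure on the flats through $o$. The measure
\begin{equation}\label{eqn:mu}
\mu(\cdot):=\frac1{\kappa_m}\int\int_{H^\perp}\one(H+y\in\cdot\,)\,
\lambda_m(dy)\,\nu(dH)
\end{equation}
on the set of flats is invariant under isometries \cite[Section 13.2]{SW}. If
$\cL_K$ denotes the set of flats meeting $K$, then
\begin{equation}\label{eqn:ball}
\mu(\cL_{B(x,r)})=r^m.
\end{equation}
We take a Poisson process of pairs (flat, arrival time) with intensity
$\mu\times\lambda_1$, the times being positive. The flats that have arrived by
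time $t$ form a Poisson process $\omega_t$ with intensity $t\mu$, and $\cc(L)$ and
$\cT(A)$ are defined as in the introduction.

It is convenient to magnify space by the factor $t$ at time $t$. We therefore
define the \emph{magnified vacant set}
\[
V_t:=t\Big(\BR^d\setminus\bigcup_{L\in\omega_t}\cc(L)\Big).
\]
Almost surely, a bounded set meets only finitely many cylinders in bounded time.
Hence $V_t$ is open, and
\[
\{\cT(A)>t\}=\{V_t\cap tA\neq\emptyset\}.
\]
An open set meets $A$ if and only if it meets a given countable dense subset of
$A$. For this reason $A$ does not have to be measurable, either here or in the
definition of $M(A)$.

\subsection{The Poisson hyperplane mosaic}

The process $X$ consists of the hyperplanes $\{y:\ip yu=v\}$, where the pairs
$(u,v)$ form a Poisson process on $\BS\times(0,\infty)$ with intensity
$m\,\sigma(du)\,dv$. Its law is invariant under isometries. The \emph{cells} are
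the components of the complement of the union of the hyperplanes, and almost
surely they are bounded open polytopes. We write $Z_x$ for the cell containing
$x$, and $Z:=Z_o$.

The mean number of hyperplanes meeting a segment of length one is
$m\int\max(u_1,0)\,\sigma(du)$, which equals the constant $\theta$ of
\eqref{eqn:theta}. Thus
\begin{equation}\label{eqn:samecell}
\BP(y\in Z_x)=e^{-\theta\|x-y\|}.
\end{equation}
We shall quote one classical formula \cite[Theorems 10.3.3 and 10.4.1]{SW}.
Consider a stationary isotropic Poisson hyperplane process in $\BR^k$ in which, on
average, $\theta$ hyperplanes meet a unit segment. If $Z'$ is its cell at the
origin, then the mean number of cells per unit volume is
\begin{equation}\label{eqn:cellint}
\BE\big[1/\lambda_k(Z')\big]=\kappa_k(\theta/2)^k.
\end{equation}

\section{Preliminary results on the cylinder process}\label{sec:prel}

We begin with two estimates of $\mu$. For lines, sharper or more explicit versions
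can be found in \cite{BM} and \cite{TW}.

\begin{lemma}\label{lem:measure}
For distinct $x,y\in\BR^d$ and $0<r\leq1$,
\[
\mu(\cL_{B(x,r)}\cup\cL_{B(y,r)})\geq r^m\big(1+c\min(\|x-y\|,1)\big),
\qquad
\mu(\cL_{B(x,2)}\cap\cL_{B(y,2)})\leq\frac{C}{\|x-y\|}.
\]
\end{lemma}

\begin{proof}
Let $H$ have law $\nu$, and let $p$ be the length of the projection of $x-y$ on
$H^\perp$. A uniformly chosen unit vector $w\in H^\perp$ has law $\sigma$, and
$p\geq|\ip{x-y}{w}|$. Therefore
\[
\BP(p\geq\|x-y\|/2)\geq c\quad\text{and}\quad\BP(p\leq4)\leq C/\|x-y\|.
\]
Two balls of radius $r$ in $H^\perp$ with centres at distance $p$ have a union of
volume at least $\kappa_mr^m(1+c\min(p/r,1))$. Two balls of radius $2$ are
disjoint if $p>4$. Both claims now follow from \eqref{eqn:mu}.
\end{proof}

Next we turn these estimates into bounds for the events that small sets are not
yet covered.

\begin{lemma}\label{lem:twopoint}
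Let $S\subset B(x,1)$ and $S'\subset B(y,1)$, where $r:=\|x-y\|>0$. Put
$E:=\{V_t\cap S\neq\emptyset\}$ and $E':=\{V_t\cap S'\neq\emptyset\}$.
\begin{itemize}
\item[a)] If $t\geq1$, then $\BP(E)\leq e^{m-t}$.
\item[b)] If $t\geq2$, then $\BP(E\cap E')\leq Ce^{-t-c\min(r,t)}$.
\item[c)] If $t\geq2$ and $r\geq t^2/2$, then
$\Cov(\one_E,\one_{E'})\leq Ct^2e^{-2t}/r$.
\end{itemize}
\end{lemma}

\begin{proof}
On $E$, no flat of $\omega_t$ meets $B(x/t,1-1/t)$, because the cylinder of such a
flat covers $S/t$. Since $t(1-1/t)^m\geq t-m$, part a) follows from
\eqref{eqn:ball}. In the same way, Lemma \ref{lem:measure} gives
\[
\BP(E\cap E')\leq\exp\Big(-t(1-1/t)^m\big(1+c\min(r/t,1)\big)\Big),
\]
which implies b).

For c), note that $E$ depends only on the flats in $\cL_{B(x/t,2)}$, and $E'$ only
on those in $\cL_{B(y/t,2)}$. Let $\cL$ be the intersection of these two sets, so
that $t\mu(\cL)\leq Ct^2/r$. Let $E''$ be the event that $E'$ occurs after the
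flats in $\cL$ have been deleted. Then $E'\subset E''$, and $E''$ is independent
of $E$. Also, $\BP(E')\geq e^{-t\mu(\cL)}\BP(E'')$, since $E'$ occurs if $E''$
does and there was nothing to delete. Hence
\[
\BP(E\cap E')\leq\BP(E)\BP(E'')\leq\BP(E)\BP(E')\exp(Ct^2/r).
\]
We conclude by using a) and $t^2/r\leq2$.
\end{proof}

The events above are decreasing in $\omega_t$. By the Harris--FKG inequality
\cite[Theorem 20.4]{LP}, two bounded decreasing functions of a Poisson process
have non-negative covariance. The following consequence is an argument of Newman
\cite{Newman}.

\begin{lemma}\label{lem:newman}
Let $(E_j)_{j\in I}$ and $(E_k)_{k\in J}$ be finite families of decreasing events.
If the event $Y$ is determined by the first family and the event $F$ by the
second, then
\[
|\BP(Y\cap F)-\BP(Y)\BP(F)|\leq\sum_{j\in I}\sum_{k\in J}
\Cov(\one_{E_j},\one_{E_k}).
\]
\end{lemma}

\begin{proof}
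Put $f_\pm:=\sum_{j\in I}\one_{E_j}\pm\one_Y$ and
$g_\pm:=\sum_{k\in J}\one_{E_k}\pm\one_F$. These four variables are non-decreasing
functions of the indicators, and so they are decreasing functions of $\omega_t$.
The claim follows by expanding $\Cov(f_+,g_+)+\Cov(f_-,g_-)\geq0$ and
$\Cov(f_+,g_-)+\Cov(f_-,g_+)\geq0$.
\end{proof}

\section{The comparison of holes and cells}\label{sec:local}

The link between the vacant set and the mosaic is a random polytope, which we now
define. Let $\eta$ be a Poisson process on $\BS\times(-1,\infty)$ with intensity
$m\,\sigma(du)\,dv$. For $\delta\in\BR$, put
\[
W_\delta:=\{y\in\BR^d:\ip yu<v+\delta\text{ for all }(u,v)\in\eta\}.
\]
This set is open and convex, possibly empty, and it increases with $\delta$.

To bound its size, fix a finite $1/4$-net of $\BS$, and let
$\Gamma_1,\dots,\Gamma_q$ be the caps of radius $1/4$ around its points. For each
$y\in\BR^d$ there is then a $j$ with $\ip yu\geq\|y\|/2$ for all $u\in\Gamma_j$.
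Let $\rho$ be the least integer $k\geq1$ such that $\eta$ has a point in each of
the sets $\Gamma_j\times(0,k]$. We obtain
\begin{equation}\label{eqn:radius}
W_1\subset B(o,2\rho+2).
\end{equation}
Writing $O_{j,k}$ for the event that $\eta$ has no point in
$\Gamma_j\times(0,k-1]$, we also have
\begin{equation}\label{eqn:rhotail}
\{\rho\geq k\}=\bigcup_{j=1}^qO_{j,k}\quad\text{and}\quad
\BP(O_{j,k})\leq Ce^{-ck}.
\end{equation}

Our first lemma says that $W_0$ represents the cells of $X$ near the origin.

\begin{lemma}\label{lem:cells}
Let $f\geq0$ be a measurable function of an open convex set, which vanishes on all
sets that miss $B(o,1)$. Then
\[
\BE\sum_{K\text{ cell of }X}f(K)=e^m\,\BE f(W_0).
\]
In particular $M(B(o,1))\leq e^m$, and the mean number of cells that meet $B(o,1)$
and have diameter at least $r$ is at most $Ce^{-cr}$.
\end{lemma}

\begin{proof}
The number $N$ of hyperplanes with $v\leq1$ is Poisson with mean $m$. Choose one
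of the two open sides of each of these, choose the side containing $o$ of every
other hyperplane, and intersect all the chosen half-spaces. Each of the $2^N$
choices gives a cell or the empty set, and each cell that meets $B(o,1)$ comes
from exactly one choice. So the sum over the cells is $2^N$ times the mean of $f$
over a uniformly random choice.

The two sides of a hyperplane are $\{\ip yu<v\}$ and $\{\ip y{-u}<-v\}$. Given
$N$, the randomly chosen sides are therefore described by $N$ independent uniform
points of $\BS\times(-1,1)$. Finally,
\[
2^j\,\BP(N=j)=e^m\,e^{-2m}\frac{(2m)^j}{j!}
=e^m\,\BP\big(\eta(\BS\times(-1,1))=j\big),
\]
which proves the identity. The bound on the diameters follows from
\eqref{eqn:radius} and \eqref{eqn:rhotail}.
\end{proof}

We need two formulas for $M$. The number of cells meeting $A$ equals
$\int\one(Z_x\cap A\neq\emptyset)\lambda_d(Z_x)^{-1}dx$, and $Z_x$ has the law of
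$x-Z$. Therefore
\begin{equation}\label{eqn:Mvolume}
M(A)=\BE\Big[\frac{\lambda_d(A+Z)}{\lambda_d(Z)}\Big],
\end{equation}
where $A+Z$ is the Minkowski sum. For a finite set $\BD$ we also have
\begin{equation}\label{eqn:Mfinite}
M(\BD)=\sum_{x\in\BD}\BE\big[1/|Z_x\cap\BD|\big].
\end{equation}

\begin{lemma}\label{lem:M}
Let $A$ and $A'$ be bounded sets.
\begin{itemize}
\item[a)] $cN_1(A)\leq M(A)\leq CN_1(A)$.
\item[b)] $M(A)\leq M(sA)\leq s^dM(A)$ for $s\geq1$. In particular,
$s\mapsto M(sA)$ is continuous on $(0,\infty)$.
\item[c)] The mean number of cells that meet both $A$ and $A'$, which is
$M(A)+M(A')-M(A\cup A')$, is at most $CN_1(A)e^{-c\dist(A,A')}$.
\end{itemize}
\end{lemma}

\begin{proof}
The upper bound in a) and part c) follow from Lemma \ref{lem:cells}, after
covering $A$ by $CN_1(A)$ unit balls. For the lower bound, let $\BD$ be a maximal
subset of $A$ whose points are at mutual distance at least $1$. Then
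$|\BD|\geq cN_1(A)$, and \eqref{eqn:samecell} shows that $\BE|Z_x\cap\BD|\leq C$.
By \eqref{eqn:Mfinite} and Jensen's inequality, $M(A)\geq M(\BD)\geq c|\BD|$.

For b), observe that $M(sA)$ is the mean number of cells of $s^{-1}X$ that meet
$A$. This process can be obtained from $X$ by adding independent hyperplanes, and
so $M(sA)\geq M(A)$. Since $Z$ is convex and contains $o$, we have
$Z/s\subset Z$. Thus $\lambda_d(sA+Z)=s^d\lambda_d(A+Z/s)\leq s^d\lambda_d(A+Z)$,
and \eqref{eqn:Mvolume} gives the upper bound.
\end{proof}

We come to the central estimate of the paper. Nothing is assumed about the shape
of the sets in it.

\begin{prop}\label{prop:local}
There is a constant $c_1\geq1$ with the following property. Let $t\geq4c_1$ and
$\ell:=\sqrt{t/c_1}$. For all $x\in\BR^d$, $S\subset B(x,1)$ and
$S'\subset B(x,\ell)$,
\[
\Big|e^t\,\BP(V_t\cap S\neq\emptyset,\ V_t\cap S'=\emptyset)
-\big(M(S\cup S')-M(S')\big)\Big|\leq\frac Ct.
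\]
\end{prop}

\begin{proof}
We may assume that $x=o$.

\medskip\noindent
{\bf Step 1: a coupling of $V_t$ and $\eta$.} For $L\in\omega_t$, write the point
of $tL$ closest to $o$ as $(t+s)u$, with $u\in\BS$ and $s>-t$. By
\eqref{eqn:ball} and rotation invariance, the pairs $(u,s)$ form a Poisson process
with intensity $m(1+s/t)^{m-1}\sigma(du)\,ds$. The magnified cylinder $t\cc(L)$
contains the ball $B((t+s)u,t)$, and $tL$ lies in the hyperplane
$\{\ip yu=t+s\}$. Hence
\begin{equation}\label{eqn:ballhalf}
\Big\{y:\ip yu\geq s+\frac{\|y-su\|^2}{2t}\Big\}\subset t\cc(L)
\subset\{y:\ip yu\geq s\},
\end{equation}
the first set being that ball.

Let $\cN$ be the event that there is no pair with $s\leq-1$. The cylinder of such
a pair covers $B(o,1)$, so $\{V_t\cap S\neq\emptyset\}\subset\cN$. Moreover,
\begin{equation}\label{eqn:PN}
\BP(\cN)=\exp\big(-t(1-1/t)^m\big)=e^{m-t}(1+O(1/t)).
\end{equation}
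Write $\BP'$ for the conditional probability given $\cN$, and define
\[
\phi(s):=-1+\int_{-1}^s(1+a/t)^{m-1}da .
\]
This is an increasing bijection of $(-1,\infty)$. Under $\BP'$, the pairs
$(u,\phi(s))$ form a Poisson process with intensity $m\,\sigma(du)\,dv$ on
$\BS\times(-1,\infty)$. We take this process to be $\eta$.

\medskip\noindent
{\bf Step 2: squeezing the hole.} We can choose $c_1\geq1$ so that, whenever
$1\leq R\leq t$, $\|y\|\leq R$ and $-1<s\leq R+2$,
\begin{equation}\label{eqn:c1}
|\phi(s)-s|+\frac{\|y-su\|^2}{2t}\leq\frac{c_1R^2}{t}.
\end{equation}
Now let $1\leq R\leq\ell$ and $\delta:=c_1R^2/t$, so that $\delta\leq1$. We claim
that on $\cN$,
\begin{equation}\label{eqn:squeeze}
W_{-\delta}\cap B(o,R)\subset V_t\cap B(o,R)\subset W_\delta .
\end{equation}
A pair with $s>R+2$ has $\phi(s)>R+1$ by \eqref{eqn:c1}, and so it removes no
point of $B(o,R)$ from $W_{-\delta}$, $V_t$ or $W_\delta$. For a pair with
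$s\leq R+2$ and $y\in B(o,R)$, \eqref{eqn:ballhalf} and \eqref{eqn:c1} give
\[
\ip yu<\phi(s)-\delta\quad\Longrightarrow\quad y\notin t\cc(L)
\quad\Longrightarrow\quad\ip yu<\phi(s)+\delta .
\]
This proves \eqref{eqn:squeeze}.

Taking $R=\ell$ gives $V_t\cap B(o,\ell)\subset W_1$. Put $R_k:=\min(2k+2,\ell)$
and $\delta_k:=c_1R_k^2/t$. On the event $\{\rho=k\}$, \eqref{eqn:radius} shows
that both $V_t\cap B(o,\ell)$ and $W_{-\delta_k}\cap B(o,\ell)$ lie in $B(o,R_k)$.
A second application of \eqref{eqn:squeeze}, with $R=R_k$, yields
\begin{equation}\label{eqn:squeeze2}
W_{-\delta_k}\cap B(o,\ell)\subset V_t\cap B(o,\ell)\subset W_{\delta_k}
\qquad\text{on }\{\rho=k\}.
\end{equation}

\medskip\noindent
{\bf Step 3: moving the facets.} Fix any set $S''\subset B(o,\ell)$, and let
$Q_\delta:=\{W_\delta\cap S''\neq\emptyset\}$. We claim that
\begin{equation}\label{eqn:disagree}
\BP'\big(\text{exactly one of $V_t$ and $W_0$ meets $S''$}\big)\leq C/t.
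\end{equation}
By \eqref{eqn:squeeze2} and \eqref{eqn:rhotail}, this probability is at most
\begin{equation}\label{eqn:sumjk}
\sum_{k\geq1}\sum_{j=1}^q\BP'(O_{j,k})
\Big(\BP'(Q_{\delta_k}\mid O_{j,k})-\BP'(Q_{-\delta_k}\mid O_{j,k})\Big),
\end{equation}
where we used that $Q_{-\delta_k}\subset Q_0\subset Q_{\delta_k}$.

Given $O_{j,k}$, the process $\eta$ is Poisson with intensity $m\,\sigma(du)\,dv$
on the set
\[
D:=\big(\BS\times(-1,\infty)\big)\setminus\big(\Gamma_j\times(0,k-1]\big).
\]
The event $Q_{\pm\delta}$ occurs for $\eta$ exactly when $Q_0$ occurs for the
process obtained by adding $\pm\delta$ to every $v$. These two shifted processes
are Poisson with the same constant density on the two shifts $D\pm\delta$ of $D$.
For each $u$, the section of $D$ has at most three boundary points. The symmetric
difference of $D+\delta$ and $D-\delta$ thus has intensity measure at most
$6m\delta$, and so the laws of the shifted processes are within $6m\delta$ in
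total variation. It follows that \eqref{eqn:sumjk} is at most
\[
\sum_{k\geq1}Ce^{-ck}\,\frac{6mc_1(2k+2)^2}{t}\leq\frac Ct,
\]
which is \eqref{eqn:disagree}.

\medskip\noindent
{\bf Step 4: conclusion.} We apply \eqref{eqn:disagree} to $S$ and to $S'$, and
use \eqref{eqn:PN}. This gives
\[
e^t\,\BP(V_t\cap S\neq\emptyset,\ V_t\cap S'=\emptyset)
=e^m\,\BP'(W_0\cap S\neq\emptyset,\ W_0\cap S'=\emptyset)+O(1/t).
\]
By Lemma \ref{lem:cells}, the first term on the right is the mean number of cells
that meet $S$ and miss $S'$. This number is $M(S\cup S')-M(S')$.
\end{proof}

\section{The fluctuation theorem and proofs of Theorems \ref{thm:main} and
\ref{thm:discrete}}\label{sec:fluct}

We now pass from the local estimate to the whole set. We cut $tA$ into small
pieces, and we charge each hole to the first piece that it meets. This device is
standard in extreme value theory, see for instance O'Brien \cite{OBrien}.

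\begin{theo}\label{thm:fluct}
Let $A$ be bounded and non-empty, let $t\geq1$, and put $\Lambda:=e^{-t}M(tA)$.
Then
\begin{equation}\label{eqn:fluct}
\big|\BP(\cT(A)\leq t)-e^{-\Lambda}\big|
\leq C\Big(\frac{\Lambda e^{-\Lambda/2}}{t}+\min(\Lambda,1)\,e^{-c\sqrt t}\Big).
\end{equation}
\end{theo}

\noindent
{\bf Remark:} The right hand side is at most $C\min(\Lambda,1)/t$. So the theorem
also gives the whole upper tail:
$\BP(\cT(A)>t)=(1+O(1/t))(1-e^{-\Lambda})$, uniformly in $A$.

\begin{proof}
Partition $\BR^d$ into a grid of half-open cubes of diameter one. Let
$S_1,\dots,S_n$ be the non-empty intersections of these cubes with $tA$. Let $x_i$
be the centre of the cube of $S_i$, and put $r_{ij}:=\|x_i-x_j\|$ and
$E_i:=\{V_t\cap S_i\neq\emptyset\}$. Then $\{\cT(A)>t\}=\bigcup_iE_i$, and by
Lemma \ref{lem:M} a),
\begin{equation}\label{eqn:nbound}
ne^{-t}\leq C\Lambda .
\end{equation}
We distinguish three cases, in terms of a sufficiently large constant
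$t_0=t_0(d)$.

\medskip\noindent
{\bf Case 1: $t\leq t_0$.} By Lemma \ref{lem:twopoint} a) and \eqref{eqn:nbound},
$\BP(\cT(A)>t)\leq C\min(\Lambda,1)$. Also $1-e^{-\Lambda}\leq\min(\Lambda,1)$,
and \eqref{eqn:fluct} follows.

\medskip\noindent
{\bf Case 2: $t>t_0$ and $\Lambda\leq t+1$.} Here $n\leq Cte^t$. With $\ell$ as in
Proposition \ref{prop:local}, let
\[
I_i:=\{j<i:r_{ij}\leq\ell-1\},\qquad J_i:=\{j<i:r_{ij}>t^2\}.
\]
There are at most $Ct^{2d}$ indices $j<i$ outside $J_i$. Define
\[
Y_i:=E_i\setminus\bigcup_{j\in I_i}E_j,\qquad
F_i:=\bigcap_{j\in J_i}E_j^c,\qquad
U_i:=\bigcap_{j\leq i}E_j^c,
\]
and put $p_i:=\BP(Y_i)$ and $u_i:=\BP(U_i)$. Thus $u_0=1$,
$u_n=\BP(\cT(A)\leq t)$ and $p_i\leq e^{m-t}$.

We first compute $\Lambda':=\sum_ip_i$. By Proposition \ref{prop:local}, $e^tp_i$
is within $C/t$ of the mean number of cells that meet $S_i$ and miss all $S_j$
with $j\in I_i$. The remaining sets $S_j$ with $j<i$ are at distance at least
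$\ell-2$ from $S_i$. By Lemma \ref{lem:M} c), asking the cell to miss these as
well changes the mean by at most $Ce^{-c\ell}\leq C/t$. Hence
\[
e^tp_i=M(S_1\cup\dots\cup S_i)-M(S_1\cup\dots\cup S_{i-1})+O(1/t).
\]
The sum over $i$ telescopes, and \eqref{eqn:nbound} gives
$\Lambda'=\Lambda(1+O(1/t))$. For $t_0$ large we have $\Lambda'\geq\Lambda/2$, and
therefore
\begin{equation}\label{eqn:meanerror}
|e^{-\Lambda'}-e^{-\Lambda}|\leq C\Lambda e^{-\Lambda/2}/t .
\end{equation}

Next we compare $u_{i-1}-u_i=\BP(E_i\cap U_{i-1})$ with $p_iu_{i-1}$, in three
steps. The event $E_i\cap U_{i-1}$ is contained in $Y_i\cap F_i$. On the
difference, $E_i\cap E_j$ occurs for some $j$ with $\ell-1<r_{ij}\leq t^2$. So
Lemma \ref{lem:twopoint} b) gives
\begin{equation}\label{eqn:err1}
0\leq\BP(Y_i\cap F_i)-(u_{i-1}-u_i)\leq Ct^{2d}e^{-t-c\ell}.
\end{equation}
Secondly, if $j\in I_i\cup\{i\}$ and $k\in J_i$, then $r_{jk}\geq t^2/2$. Since
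the centres lie on a lattice, the $h$-th nearest of them to $x_j$ is at distance
at least $ch^{1/d}$. Thus $\sum_{k\in J_i}1/r_{jk}\leq Cn^{1-1/d}$. By Lemma
\ref{lem:newman} and Lemma \ref{lem:twopoint} c),
\begin{equation}\label{eqn:err2}
|\BP(Y_i\cap F_i)-p_i\BP(F_i)|\leq C\ell^d\,t^2e^{-2t}\,n^{1-1/d}
\leq Ct^{d+3}e^{-t-t/d}.
\end{equation}
Thirdly, on $F_i\setminus U_{i-1}$ some $E_j$ with $j<i$ and $j\notin J_i$ occurs,
so that
\begin{equation}\label{eqn:err3}
0\leq p_i\BP(F_i)-p_iu_{i-1}\leq Ct^{2d}e^{-2t}.
\end{equation}
Together with $|1-p_i-e^{-p_i}|\leq p_i^2$, the bounds
\eqref{eqn:err1}--\eqref{eqn:err3} show that
\[
|u_i-e^{-p_i}u_{i-1}|\leq Ce^{-t-c\sqrt t}.
\]
We iterate this from $u_0=1$ and use \eqref{eqn:nbound}, which yields
$|u_n-e^{-\Lambda'}|\leq C\Lambda e^{-c\sqrt t}$. As
$\Lambda\leq(t+1)\min(\Lambda,1)$, this and \eqref{eqn:meanerror} give
\eqref{eqn:fluct}, with a smaller $c$.

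\medskip\noindent
{\bf Case 3: $t>t_0$ and $\Lambda>t+1$.} The quantity
$e^{-t}M(S_1\cup\dots\cup S_i)$ increases with $i$ from $0$ to $\Lambda$, in steps
of size at most $e^{m-t}\leq1$. So it lies in $[t,t+1]$ for some $i$. Case 2
applies to the subset $A':=t^{-1}(S_1\cup\dots\cup S_i)$ of $A$, and gives
\[
\BP(\cT(A)\leq t)\leq\BP(\cT(A')\leq t)\leq Ce^{-c\sqrt t}.
\]
Since $e^{-\Lambda}\leq e^{-t}$, the proof is complete.
\end{proof}

The main theorem follows because $M(tA)$ varies slowly compared with $e^t$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equation $M(tA)=e^t$ has the solution $t=0$. By Lemma \ref{lem:M} b) its left
hand side is continuous for $t>0$ and at most $\max(1,t^d)M(A)$, so there is a
largest solution $b=b(A)$. If $N_1(A)$ is bounded by a constant, then so is $b$.
So is $\BE\cT(A)$, because $\BP(\cT(A)>t)\leq Ct^dN_1(A)e^{-t}$ for $t\geq1$ by
Lemma \ref{lem:twopoint} a). We may therefore assume that $N_1(A)$, and with it
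$M(A)$, is large.

At $t=\log M(A)\geq1$ we have $M(tA)\geq e^t$. Hence
$\log M(A)\leq b\leq\log M(A)+d\log b$, and by Lemma \ref{lem:M} a),
\begin{equation}\label{eqn:bsize}
b(A)=\log N_1(A)+O(\log\log N_1(A)).
\end{equation}
In particular we may assume that $b\geq4d$, and it suffices to obtain errors of
size $C/b$.

Let $z\geq-b/2$ and $t=b+z$, and write $e^{-t}M(tA)=e^{-w}$. Since $M(bA)=e^b$,
Lemma \ref{lem:M} b) gives
\[
|w-z|=\Big|\log\frac{M(tA)}{M(bA)}\Big|\leq d\,|\log(1+z/b)|
\leq\frac{2d|z|}{b}\leq\frac{|z|}2 .
\]
The functions $e^{-a}\exp(-e^{-a})$ and $e^{-a}\exp(-e^{-a}/2)$ are at most
$Ce^{-|a|}$, and the first is the derivative of $\exp(-e^{-a})$. Theorem
\ref{thm:fluct} and the mean value theorem therefore yield
\begin{equation}\label{eqn:pointwise}
\big|\BP(\cT(A)\leq b+z)-\exp(-e^{-z})\big|
\leq\frac Cb(1+|z|)e^{-|z|/2}+Ce^{-c\sqrt{b+z}},\qquad z\geq-b/2.
\end{equation}
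For $z<-b/2$, monotonicity and \eqref{eqn:pointwise} at $-b/2$ show that both
distribution functions are at most $Ce^{-c\sqrt b}$. This proves the first claim.

For the second, we use that
\[
\BE\cT(A)-b-\gamma=\int_\BR\Big(\exp(-e^{-z})-\BP(\cT(A)\leq b+z)\Big)dz .
\]
By \eqref{eqn:pointwise}, the range $z\geq-b/2$ contributes $O(1/b)$. The range
$z<-b/2$ contributes $O(be^{-c\sqrt b})$, since $\BP(\cT(A)\leq b+z)=0$ for
$z<-b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Put $a_n:=\log|\BD_n|$ and $\vartheta_n:=M(a_n\BD_n)/|\BD_n|\leq1$. For fixed $z$,
Lemma \ref{lem:M} b) shows that $M((a_n+z)\BD_n)/M(a_n\BD_n)\to1$. Hence, by
Theorem \ref{thm:fluct},
\begin{equation}\label{eqn:extremal}
\BP(\cT(\BD_n)-\log|\BD_n|\leq z)=\exp(-\vartheta_ne^{-z})+o(1).
\end{equation}
So the limit is $G$ if and only if $\vartheta_n\to1$. For $x\in a_n\BD_n$, let
$r_x$ be the distance from $x$ to the rest of $a_n\BD_n$. By \eqref{eqn:samecell}
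and Lemma \ref{lem:cells},
\[
\tfrac12e^{-\theta r_x}\leq1-\BE\big[1/|Z_x\cap a_n\BD_n|\big]
\leq\BP(\diam Z_x\geq r_x)\leq Ce^{-cr_x}.
\]
By \eqref{eqn:Mfinite}, the average over $x$ of the second expression is
$1-\vartheta_n$. Thus $\vartheta_n\to1$ if and only if, for every $R$, the
proportion of points with $r_x\leq R$ tends to zero.
\end{proof}

\section{Proof of Theorem \ref{thm:dilate}}\label{sec:dilate}

For part c) we need the growth of $M(sA)$ for Lipschitz sets. In view of
\eqref{eqn:Mvolume}, this is a computation of Minkowski content with the ball
replaced by a convex set (compare \cite[3.2.39]{Federer}). We include a direct
proof.

\begin{prop}\label{prop:lipschitz}
If $1\leq k\leq d$ and $A$ is a Lipschitz $k$-set, then
\[
\lim_{s\to\infty}s^{-k}M(sA)=\kappa_k(\theta/2)^k\,\cH^k(A).
\]
\end{prop}

\begin{proof}
We start with a single piece $A=\{(x,f(x)):x\in A_0\}$, where $A_0\subset\BR^k$ is
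compact and $f:\BR^k\to\BR^{d-k}$ is Lipschitz. Let $K$ be a bounded open convex
set containing $o$. Write $T_a$ for the tangent space of the graph at $a$, and
$\Pi_a$ for the orthogonal projection on $T_a^\perp$. We claim that
\begin{equation}\label{eqn:content}
\lim_{s\to\infty}s^{d-k}\lambda_d(A+K/s)=\int_A\lambda_{d-k}(\Pi_aK)\,\cH^k(da).
\end{equation}
For $k=d$ the integrand is read as $1$, and the claim holds because $A+K/s$
decreases to $A$.

For $k<d$, use the coordinates $(x,f(x)+w/s)$ on $\BR^d$. Then
$s^{d-k}\lambda_d(A+K/s)$ is the Lebesgue measure of the set of $(x,w)$ for which
\begin{equation}\label{eqn:condition}
x-h/s\in A_0\quad\text{and}\quad\big(h,\,w+s(f(x)-f(x-h/s))\big)\in K
\quad\text{for some }h\in\BR^k .
\end{equation}
For $s\geq1$ all such $(x,w)$ and $h$ lie in fixed bounded sets. If $x\notin A_0$,
then \eqref{eqn:condition} fails for large $s$. Almost every $x\in A_0$ is a
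density point of $A_0$ at which $f$ is differentiable. Fix such an $x$ and let
$a=(x,f(x))$. As $s\to\infty$, the set $s(x-A_0)$ eventually meets any given ball,
and $s(f(x)-f(x-h/s))\to Df(x)h$ locally uniformly in $h$. Hence
\eqref{eqn:condition} holds for large $s$ if $(0,w)\in K+T_a$, and it fails for
large $s$ if $(0,w)\notin\overline K+T_a$. The remaining $w$ form the boundary of
a convex set, which is null.

Let $J(x):=\det(I+Df(x)^{\mathsf T}Df(x))^{1/2}$. The map $w\mapsto\Pi_a(0,w)$ has
Jacobian $1/J(x)$, and so the set $\{w:(0,w)\in K+T_a\}$ has measure
$J(x)\lambda_{d-k}(\Pi_aK)$. Dominated convergence and the area formula now give
\eqref{eqn:content}.

For $s\geq1$, the set $sA$ is covered by $C_As^k$ unit balls, with $C_A$ depending
on $A$. Therefore
\[
s^{d-k}\,\frac{\lambda_d(A+Z/s)}{\lambda_d(Z)}
=s^{-k}\,\frac{\lambda_d(sA+Z)}{\lambda_d(Z)}
\leq C_A\,\frac{\lambda_d(B(o,1)+Z)}{\lambda_d(Z)},
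\]
and the right hand side has the finite mean $C_AM(B(o,1))$. By
\eqref{eqn:Mvolume}, \eqref{eqn:content} and dominated convergence,
\[
s^{-k}M(sA)\to\int_A\BE\Big[\frac{\lambda_{d-k}(\Pi_aZ)}{\lambda_d(Z)}\Big]
\cH^k(da)=\beta_k\cH^k(A).
\]
Here the integrand is a constant $\beta_k$, independent of $A$, by isotropy.

To find $\beta_k$, take $A=[0,1]^k\subset\BR^k$. The process $X$ induces on
$\BR^k$ a stationary isotropic Poisson hyperplane process with the same value of
$\theta$, and $M(sA)$ is the mean number of its cells that meet $sA$. Formula
\eqref{eqn:Mvolume} in $\BR^k$ and dominated convergence give
\[
s^{-k}M(sA)=\BE\big[\lambda_k(A+Z'/s)/\lambda_k(Z')\big]
\to\BE\big[1/\lambda_k(Z')\big].
\]
So $\beta_k=\kappa_k(\theta/2)^k$ by \eqref{eqn:cellint}.

The general case follows by induction on the number of pieces. Let
$A=A'\cup A''$, where the result holds for $A'$ and where $A''$ is a single piece.
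Every compact subset of $A''$ is again a single piece. A cell that meets
$s(A'\cap A'')$ meets both $sA'$ and $sA''$, so
\[
M(sA)\leq M(sA')+M(sA'')-M(s(A'\cap A'')).
\]
This gives $\limsup s^{-k}M(sA)\leq\beta_k\cH^k(A)$. If
$A^*\subset A''\setminus A'$ is compact, then Lemma \ref{lem:M} c) shows that
$M(sA)\geq M(sA')+M(sA^*)-o(1)$. Letting $\cH^k(A^*)$ increase to
$\cH^k(A''\setminus A')$ gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dilate}]
Since $N_1(nA)=N_{1/n}(A)$, we see from \eqref{eqn:bsize} that
$b(nA)/(\alpha\log n)\to1$. Put $s_n:=\alpha n\log n$. By the definition of $b$
and Lemma \ref{lem:M} b),
\begin{align*}
b(nA)&=\log M\big(b(nA)\,nA\big)=\log M(s_nA)+o(1)\\
&=\alpha(\log n+\log\log n)+\log\big(\alpha^\alpha\Phi_A(s_n)\big)+o(1).
\end{align*}
The first assertion now follows from Theorem \ref{thm:main}.

Consequently, \eqref{eqn:BMseq} is tight if and only if $\log\Phi_A(s_n)$ is
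bounded, and it converges in distribution if and only if $\log\Phi_A(s_n)$ has a
finite limit. As $s_{n+1}/s_n\to1$, Lemma \ref{lem:M} b) shows that the
oscillation of $\log\Phi_A$ on $[s_n,s_{n+1}]$ tends to zero. We may thus replace
$s_n$ by a real variable $s\to\infty$ in both conditions, which proves b). By
Lemma \ref{lem:M} a),
\[
c\,s^{-\alpha}N_{1/s}(A)\leq\Phi_A(s)\leq C\,s^{-\alpha}N_{1/s}(A),
\]
which proves a). Finally, in the situation of c), Proposition
\ref{prop:lipschitz} and Lemma \ref{lem:M} a) show that $\dim_B(A)=k$ and that
$\Phi_A(s)\to\kappa_k(\theta/2)^k\cH^k(A)$. So c) follows from b).
\end{proof}

\section{Applications}\label{sec:applications}

The examples below give explicit constants, illustrate the two alternatives in
Theorem \ref{thm:dilate} b), and show that the rate in Theorem \ref{thm:main} is
optimal.

\begin{example}\label{ex:constants}
For lines we have $\theta=1/\pi$ when $d=2$, and $\theta=1/2$ when $d=3$. If $A$
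is any compact set of positive volume, Theorem \ref{thm:dilate} c) gives
\begin{align*}
\cT(nA)-2(\log n+\log\log n)&\xrightarrow{d}G+\log\big(\lambda_2(A)/\pi\big)
&&(d=2),\\
\cT(nA)-3(\log n+\log\log n)&\xrightarrow{d}G+\log\big(9\pi\lambda_3(A)/16\big)
&&(d=3).
\end{align*}
For a unit segment $A$ we get $\cT(nA)-\log n-\log\log n\xrightarrow{d}G+\log\theta$.
It was tentatively suggested in \cite{BM} that the shift might be
$\log(\alpha^\alpha c_A)$, where $c_A$ is the limit as $r\to0$ of $r^\alpha$ times
the maximal size of an $r$-separated subset of $A$. The segment has $c_A=1$, so
that formula does not hold.
\end{example}

\begin{example}\label{ex:selfsim}
Let the non-empty compact set $A$ be the disjoint union of $h\geq2$ similar copies
of itself, with ratios $r_1,\dots,r_h\in(0,1)$. Assume that the numbers $\log r_i$
do not all lie in a discrete subgroup of $\BR$. We show that \eqref{eqn:BMseq}
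converges to a shifted Gumbel law, using the renewal method of Lalley
\cite{Lalley}.

The dimension $\alpha$ is determined by $\sum_ir_i^\alpha=1$, and
$\cH^\alpha(A)>0$ \cite[Theorem 9.3]{Falconer}. By Lemma \ref{lem:M} a) this gives
$\liminf_{s\to\infty}\Phi_A(s)>0$. The copies are at positive distance from each
other, and $M$ is invariant under isometries. So Lemma \ref{lem:M} c) shows that
$M(sA)-\sum_iM(r_isA)$ tends to zero exponentially fast in $s$. Therefore
$f(x):=\Phi_A(e^x)\one(x\geq0)$ solves the renewal equation
\[
f(x)=\sum_ir_i^\alpha f(x+\log r_i)+g(x),
\]
where $g$ vanishes for $x<0$, is bounded and piecewise continuous, and decays
exponentially. In particular $g$ is directly Riemann integrable. By the key
renewal theorem \cite[Section XI.1]{Feller}, $f$ has a finite limit at infinity,
and Theorem \ref{thm:dilate} b) applies.
\end{example}

\begin{example}\label{ex:cantor}
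Let $A$ be the middle third Cantor set, placed on a line in $\BR^d$. It satisfies
\eqref{eqn:BMcond} with $\alpha=\log2/\log3$. The process $X$ cuts the line in a
Poisson process of rate $\theta$, which almost surely avoids the null set $sA$.
The number of cells meeting $sA$ is thus one more than the number of bounded gaps
of $sA$ that contain a point of this process. Hence
\[
M(sA)=1+\sum_{j\geq1}2^{j-1}\big(1-e^{-\theta s3^{-j}}\big).
\]
It follows that $\Phi_A(s)=P(s)+O(s^{-\alpha})$, where
\[
P(s):=\frac12\sum_{j\in\BZ}(s3^{-j})^{-\alpha}\big(1-e^{-\theta s3^{-j}}\big)
\]
is continuous and positive, and satisfies $P(3s)=P(s)$. With $\tau:=2\pi/\log3$,
\[
\int_1^3P(s)s^{-i\tau}\frac{ds}s
=\frac12\int_0^\infty(1-e^{-\theta x})x^{-\alpha-i\tau-1}dx
=-\frac12\theta^{\alpha+i\tau}\Gamma(-\alpha-i\tau)\neq0 .
\]
For a constant function this integral would vanish, so $P$ is not constant. The
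sequence \eqref{eqn:BMseq} is therefore tight but does not converge. Its
subsequential limits are exactly the laws of $G+\log(\alpha^\alpha P(s))$ for
$1\leq s\leq3$.
\end{example}

\begin{example}\label{ex:grid}
Fix $a>0$ and let $\BD_n:=[0,n]^d\cap(a/\log n)\BZ^d$. This is the critical
spacing, at which the limit theorem of \cite{BM} for finite sets does not apply.
Since $\log|\BD_n|\sim d\log n$, the set $(\log|\BD_n|)\BD_n$ is a growing cube of
the lattice $ad\,\BZ^d$, dilated by a factor $1+o(1)$. By Lemma \ref{lem:M} b),
\eqref{eqn:Mfinite} and the boundedness of $Z$, the numbers $\vartheta_n$ in
\eqref{eqn:extremal} converge to
\[
\vartheta:=\BE\big[1/|Z\cap ad\,\BZ^d|\big]\in(0,1).
\]
Hence $\cT(\BD_n)-\log|\BD_n|\xrightarrow{d}G+\log\vartheta$.
\end{example}

\begin{example}\label{ex:sharp}
Let $A_n$ be a segment of length $n$. We show that for all large $n$,
\begin{equation}\label{eqn:sharp}
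\inf_{a\in\BR}\,\sup_{z\in\BR}\big|\BP(\cT(A_n)-a\leq z)-\exp(-e^{-z})\big|
\geq\frac c{\log n}.
\end{equation}
Here $M(tA_n)=1+\theta nt$, and $b_n:=b(A_n)\sim\log n$. At time $t=b_n+z$ with
$z\geq0$, the parameter in Theorem \ref{thm:fluct} is
\[
\Lambda_n(z)=e^{-z}\,\frac{1+\theta n(b_n+z)}{1+\theta nb_n}\leq1 .
\]
Put $\psi(p):=\log(-\log p)$ and $h_n(z):=\psi(\BP(\cT(A_n)\leq b_n+z))$. By the
remark after that theorem, there is a constant $c_2$ such that
$|h_n(z)-\log\Lambda_n(z)|\leq c_2/b_n$ for all $z\geq0$ and all large $n$. For
fixed $z$ we have $\log\Lambda_n(z)=-z+z/b_n+o(1/b_n)$. Taking $z_0:=2c_2+1$ gives
\[
h_n(z_0)-h_n(0)+z_0\geq(1-o(1))/b_n .
\]
If the law of $\cT(A_n)$ is replaced by that of $G+a$, for any $a$, then the left
hand side becomes zero. The two probabilities involved converge to points of
$(0,1)$, near which $\psi$ is Lipschitz. So at least one of them differs by
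$c/b_n$ or more from the corresponding probability for $G+a$, and this proves
\eqref{eqn:sharp}.
\end{example}

\end{document}
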